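\documentclass[10pt, a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gz}{g_{\Z}}
\newcommand{\gc}{g_{\Z}^{\mathrm{c}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{The concordance $\Z$-genus of knots with 4-ball genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 1$ we construct a topologically slice knot of smooth 4-ball genus one whose concordance $\Z$-genus and Seifert genus both equal $n$. This strengthens theorems of Miller--Park and of Hom. We then find all values that the smooth 4-ball genus, the concordance $\Z$-genus, and the Seifert genus can take simultaneously on topologically slice knots.
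\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Among the locally flat oriented surfaces in $B^4$ bounded by a knot $K$, consider those whose complement has infinite cyclic fundamental group. The least genus of such a surface is the \emph{$\Z$-genus} $\gz(K)$. By Freedman's work it is zero exactly when $K$ has trivial Alexander polynomial~\cite{FQ}, and Feller--Lewark showed that it is always determined by the Seifert form~\cite{FL1,FL2}. Miller--Park~\cite{MP} defined the \emph{concordance $\Z$-genus} $\gc(K)$ as the minimum of $\gz$ over the smooth concordance class of $K$. We compare it with the smooth 4-ball genus $g_4$, the Seifert genus $g_3$, and the concordance genus $g_c$, which is the minimum of $g_3$ over the smooth concordance class. Pushing a Seifert surface into $B^4$ shows that $\gz\leq g_3$, and so
\begin{equation}\label{eq:obvious}
\max\{g_4(K),\gc(K)\}\leq g_c(K)\leq g_3(K).
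\end{equation}

The first topologically slice knots with $\gc>0$ were found by Hedden--Livingston--Ruberman \cite{HLR}. Miller--Park~\cite[Theorem 1.1]{MP} then gave a topologically slice knot $K_*$ with $g_4(K_*)=1$ and $\gc(\#^mK_*)\geq m$ for all $m$. Since $g_4(\#^m K_*)$ may itself be as large as $m$, this does not decide whether $\gc$ is bounded on topologically slice knots of a fixed smooth 4-ball genus. Two earlier theorems come close to this question. Livingston~\cite{Liv} constructed algebraically slice knots with $g_4=1$ and $g_c=g_3=n$. As noted in~\cite{MP}, his argument also bounds $\gc$, but it does so by obstructing topological concordance. Hom~\cite{Hom} constructed topologically slice knots with $g_4=1$ and arbitrarily large $g_c$, but her knots have trivial Alexander polynomial and hence $\gc=0$. We show that for topologically slice knots with $g_4=1$, the invariant $\gc$ can be as large as the Seifert genus allows.

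\begin{theorem}\label{thm:main}
For each $n\geq 1$ there is a topologically slice knot $K_n$ with $g_4(K_n)=1$ and $g_3(K_n)=n$ such that
\[\gc(\#^m K_n)=mn \quad\text{for all } m\geq 1.\]
There is also a topologically slice knot $K_n'$ with $\gc(K_n')=g_3(K_n')=n$ which becomes smoothly slice after a single crossing change.
\end{theorem}

Here is the idea of the proof. Like Miller--Park, we show that no concordance lowers the number of generators of the first homology of the 2-fold branched cover. If one did, then a nonzero subgroup $N$ would die in the branched cover of the concordance, and the Heegaard Floer correction terms on $N^\perp$ would be invariant under translation by $N$. We start with a connected sum of $n$ genus one knots, and perform a satellite operation along a curve that links one band of each summand in a Brunnian fashion. Cutting any one of these bands undoes the operation, and this keeps the 4-ball genus equal to one. The operation lowers one chosen correction term, and leaves unchanged those with a zero among their first $n-1$ coordinates. This rules out translation invariance. Casson--Gordon signatures are used to place the chosen element in $N^\perp$.

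Several ingredients come from earlier work. Comparing invariants along cosets of $N$ is an idea of Livingston~\cite{Liv}, who applied it to Casson--Gordon signatures. Signatures and correction terms were used together to exclude different metabolizers by Cochran--Harvey--Horn~\cite{CHH} and Cha--Kim~\cite{CK}. Our Brunnian curve comes from an iterated Bing double, and the way that positivity passes through such doubles was discovered by Levine~\cite{Lev1,Lev2}.

The same knots show that there are no relations among $g_4$, $\gc$, and $g_3$ other than the obvious ones.

\begin{theorem}\label{thm:range}
Let $a,b,k$ be nonnegative integers. There is a topologically slice knot $K$ with
\[\big(g_4(K),\gc(K),g_3(K)\big)=(a,b,k)\]
if and only if $\max\{a,b\}\leq k$ and $b=0$ whenever $a=0$. In that case $K$ can be chosen with $g_c(K)=\max\{a,b\}$.
\end{theorem}

Kearney~\cite{Kea} conjectured that every triple $1\leq a\leq b\leq k$ occurs as $(g_4,g_c,g_3)$. This was recently proved by Wang~\cite{Wang}, using knots with nonzero signature. Theorem~\ref{thm:range} gives a stronger form of the conjecture.

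\begin{corollary}
Every triple $1\leq a\leq b\leq k$ equals $(g_4(K),g_c(K),g_3(K))$ for some topologically slice knot $K$.
\end{corollary}

Our examples realize only the case of equality in the first inequality of~\eqref{eq:obvious}, and we do not settle the following.

\begin{problem}
Given $a\geq 1$, $b\geq 0$, and $k>\max\{a,b\}$, is there a topologically slice knot with $g_4=a$, $\gc=b$, and $g_c=g_3=k$?
\end{problem}

\subsection*{Notation and conventions}
Everything is smooth and oriented unless we say otherwise. We write $J^r$ for the reverse of a knot $J$, $-J$ for its reversed mirror image, and $\Sigma_2(J)$ for its 2-fold branched cover. The unknot is $U$, and $U_k$ is the unknot with framing $k$. Other null-homologous knots carry the Seifert framing by default. The right-handed trefoil is $T$, and $D$ is its untwisted positive Whitehead double, which is topologically slice. If $\eta$ is an unknot in the complement of $K$, then $K(\eta;J)$ is the satellite obtained by tying the strands through $\eta$ into the knot $J$. When $\eta$ misses a Seifert surface, this preserves the Seifert form, and hence $H_1(\Sigma_2(K))$ and its linking form. If $H_1(Y)$ has odd order and $z\in H_1(Y)$, then $d(Y,z)$ is the correction term of the Spin$^c$ structure $\s_z$ whose first Chern class is Poincar\'e dual to $2z$. We abbreviate $d(\Sigma_2(K),z)$ to $d_K(z)$.

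\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $r(G)$ denote the least number of generators of a finite abelian group $G$. All our lower bounds for $\gz$ come from the following result.

\begin{proposition}[{\cite[Proposition 12]{FL1} and \cite{FL2}}]\label{prop:rank}
Every knot $K$ satisfies $r(H_1(\Sigma_2(K)))\leq 2\gz(K)$.
\end{proposition}

Let $\lambda$ be the linking form on $H_1(\Sigma_2(K))$, and put $\chi_z=\lambda(z,\cdot)$. If $W$ is the 2-fold cover of $B^4$ branched over a slice disk for $K$, then the kernel $\cM$ of $H_1(\Sigma_2(K))\to H_1(W)$ satisfies $\cM=\cM^\perp$. Moreover $d_K(z)=0$ for $z\in\cM$, because $\s_z$ extends over the rational homology ball $W$; see~\cite{OSabs} and \cite[Proposition 2.1]{HLR}. We write $\sigma(K,\chi)$ for the Casson--Gordon signature associated to a character $\chi$ of prime power order, and $\sigma_J(x)$ for the Levine--Tristram signature of $J$ at $\exp(2\pi i x)$.

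\begin{proposition}[{\cite{CG,Gil,Lit}; see \cite[Section 3]{Liv}}]\label{prop:CG}\leavevmode
\begin{enumerate}
\item The invariant $\sigma(K,\chi)$ is additive under connected sum, and is zero if $\chi$ is trivial.
\item If $K$ is slice, $\cM$ is as above, and $z\in\cM$ has prime power order, then $\sigma(K,\chi_z)=0$.
\item If $\eta$ misses a Seifert surface for $K$ and $\widetilde\eta\subset\Sigma_2(K)$ is a lift of $\eta$, then
\[\sigma(K(\eta;J),\chi)=\sigma(K,\chi)+2\sigma_J(\chi(\widetilde\eta)).\]
\end{enumerate}
\end{proposition}

The next lemma is our obstruction. It is modeled on \cite[Section 4]{Liv}.

\begin{lemma}\label{lem:N}
Suppose that $K$ is concordant to $J$ and that $H=H_1(\Sigma_2(K))$ is a $3$-group. Then there is a subgroup $N\subseteq H$ with the following properties.
\begin{enumerate}
\item $\sigma(K,\chi_z)=0$ for all $z\in N$.
\item $d_K(x+z)=d_K(x)$ for all $x\in N^\perp$ and $z\in N$.
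\item If $N=0$, then $r(H)\leq r(H_1(\Sigma_2(J)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM\subseteq H\oplus H_1(\Sigma_2(-J))$ be the kernel associated to a slice disk for $K\#-J$, and set $N=\cM\cap H$. Property (1) follows from Proposition~\ref{prop:CG}(1) and (2).

Let $\pi$ be the projection to $H$. Then $\pi(\cM)^\perp=\cM^\perp\cap H=N$, so $\pi(\cM)=N^\perp$. Given $x\in N^\perp$ and $z\in N$, choose $y$ with $(x,y)\in\cM$. Then $(x+z,y)\in\cM$ too, and additivity of the correction terms gives $d_K(x+z)=-d_{-J}(y)=d_K(x)$.

If $N=0$, then $\cM$ maps onto $H$ and injects into $H_1(\Sigma_2(-J))$. This proves (3).
\end{proof}

We turn to the facts that we need about correction terms. Let $B$ be a null-homologous knot in a rational homology sphere $Z$ with $|H_1(Z)|$ odd, and let $Z_m(B)$ be the result of $m$-surgery on $B$, where $m\geq1$. For $t\in H_1(Z)$ and $k\in\Z$, consider the Spin$^c$ structure on the trace of the surgery which extends $\s_t$ and whose Chern class takes the value $2k-m$ on a capped off Seifert surface. We denote its restriction to $Z_m(B)$ by $[t,k]$. For knots in $S^3$ we use the usual nonincreasing sequence of nonnegative integers $V_i$.

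\begin{proposition}\label{prop:HF}\leavevmode
\begin{enumerate}
\item \emph{\cite[Theorem 9.6]{OSabs}} Let $(W,\s)$ be a Spin$^c$ cobordism from $(Y_0,\s_0')$ to $(Y_1,\s_1')$, where the $Y_i$ are rational homology spheres. If $W$ is negative definite, then
\[d(Y_1,\s_1')\geq d(Y_0,\s_0')+\tfrac14\big(c_1(\s)^2+b_2(W)\big).\]
If $W$ is positive definite, then $d(Y_1,\s_1')\leq d(Y_0,\s_0')+\frac14(c_1(\s)^2-b_2(W))$.
\item \emph{(Large surgeries, \cite[Section 4]{OSknot} and \cite{OSrat})} Suppose that $B$ has genus at most $g$, and that $m\geq 2g-1$ and $0\leq k\leq m/2$. Then
\[d(Z_m(B),[t,k])-\frac{(m-2k)^2-m}{4m}\]
does not depend on $m$, and it equals $d(Z,t)$ if $k\geq g$.
\item \emph{\cite[Proposition 1.6 and Remark 2.10]{NW}} If $J\subset S^3$, $a/b>0$, and $0\leq i<a$, then
\[d(S^3_{a/b}(J),i)=d(S^3_{a/b}(U),i)-2\max\big\{V_{\lfloor i/b\rfloor}(J),V_{\lfloor (a+b-1-i)/b\rfloor}(J)\big\}.\]
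Here $d(S^3_m(U),k)=((m-2k)^2-m)/4m$.
\end{enumerate}
\end{proposition}

Knots $J$ and $J'$ are \emph{$\nu^+$-equivalent} if $V_0(J\#-J')=V_0(J'\#-J)=0$. The equivalence classes form a group under connected sum, and reversal does not change the class of a knot. The class determines $\tau$ and all the $V_i$, and $V_0(J)=0$ implies $\tau(J)\leq 0$; see \cite{HW,HomSurvey,KP}. Say that $J$ has \emph{type $k$}, where $k\geq0$, if it is $\nu^+$-equivalent to $T_{2,2k+1}$. The knot $\#^kT$ has type $k$ (see~\cite{HKL}), so types add under connected sum. If $J$ has type $k$, then
\begin{equation}\label{eq:V}
\tau(J)=k,\qquad V_0(-J)=0,\qquad V_i(J)=\max\{0,\lceil (k-i)/2\rceil\}\quad\text{for } i\geq0.
\end{equation}

We use two constructions with framed knots. Orientations of the knots are suppressed, because every estimate below holds for all choices.

First, let $\gamma$ be a framed knot in $Y$, and let $B\subset Z$ be null-homologous. Glue the exteriors of $\gamma$ and $B$ so that the meridian of each is the longitude of the other, and call the result $Y(\gamma;B)$. Its first homology is $H_1(Y)\oplus H_1(Z)$, where the second summand is the image of the torsion subgroup of $H_1(Z\smallsetminus B)$. Suppose that $Y$ is given by a surgery diagram and that $\gamma$ is a $0$-framed meridian of one component. Then $Y(\gamma;B)$ is obtained from $Z$ by the same surgery, after summing $B$ into that component. For instance, $S^3(U_{-1};B)=Z_1(B)$.

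Second, let $\alpha\subset Y$ and $\beta\subset Y'$ be framed knots. Thicken them to annuli using their framings, and plumb the annuli along a square in the connected sum sphere of $Y\#Y'$. We denote the boundary of the resulting punctured torus by $[\alpha,\beta]$. Each component of the Borromean rings is obtained in this way from meridians of the other two. Hence the exterior of $[\alpha,\beta]$ is the union of the exterior of the Borromean rings with the exteriors of $\alpha$ and $\beta$, glued by exchanging meridians and longitudes.

\begin{proposition}[{\cite[Theorem 1.1]{Lev1} and \cite[Theorem 1.2]{Sato}}]\label{prop:bracket}
Let $\alpha$ and $\beta$ be framed knots in $S^3$, each with framing less than twice its $\tau$-invariant. Then $\tau([\alpha,\beta])=1$. Every genus one knot with $\tau=1$ has type one.
\end{proposition}

In particular $T=[U_{-1},U_{-1}]$ and $D=[T,U_{-1}]$ have type one. The next lemma follows the method of \cite{KP} and \cite{HKMP}.

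\begin{lemma}\label{lem:splice}
Let $\gamma$ be a framed knot in $Y$, where $|H_1(Y)|$ is odd, and let $J\subset S^3$. Then for all $z\in H_1(Y)$,
\[d(Y,z)-2V_0(J)\leq d(Y(\gamma;J),z)\leq d(Y,z)+2V_0(-J).\]
Also, if $V_0(-J)=0$, then $\tau(K(\eta;J))\geq\tau(K)$ for all $K$ and $\eta$.
\end{lemma}

\begin{proof}
Glue $Y\times I$ to $S^3_0(J)\times I$ by identifying a neighborhood of $\gamma\times\{1\}$ with the surgery solid torus in $S^3_0(J)\times\{1\}$. We get a 4-manifold $W$ with boundary $Y(\gamma;J)\sqcup -Y\sqcup -S^3_0(J)$. By Mayer--Vietoris, both $H_1(Y)$ and $H_1(Y(\gamma;J))$ map isomorphically to $H_1(W)$, and $H_2(W)$ is carried by $S^3_0(J)$. Thus $W$ is spin, its intersection form is zero, and it has a torsion Spin$^c$ structure restricting to $\s_z$ on both $Y$ and $Y(\gamma;J)$.

Remove neighborhoods of two arcs from $W$ to make its boundary connected. This boundary has $b_1=1$, while $b_1(W)=0$. The inequality for negative semidefinite manifolds \cite[Theorem 9.15]{OSabs} and additivity~\cite{LR} give
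\[0\leq 4\big(d(Y(\gamma;J),z)-d(Y,z)+d_{-1/2}(-S^3_0(J))\big)+2.\]
By \cite[Proposition 4.12]{OSabs} we have $d_{-1/2}(-S^3_0(J))=2V_0(J)-\frac12$. This proves the first inequality, and the second follows by reversing orientations.

For the last claim take $Y=S^3_1(K\#-K)$, which has $d=0$. The manifold $S^3_1(K\#-K(\eta;J))$ has the form $Y(\gamma;-J)$, so its correction term is nonnegative. Hence $V_0(K\#-K(\eta;J))=0$, and so $\tau(K)\leq\tau(K(\eta;J))$.
\end{proof}

\begin{example}\label{ex:pretzel}
For odd $a_1,a_2,a_3$, the pretzel knot $P(a_1,a_2,a_3)$ bounds a genus one surface made of two disks and three twisted bands. We choose signs so that the curve running over the $i$th and $j$th bands has surface framing $(a_i+a_j)/2$. Thus $P(-1,-1,-1)=T$, and the crossings in a band with $a_i<0$ are positive. The 2-fold branched cover $Y$ is surgery on a $0$-framed unknot $O_0$ and three of its meridians $O_1,O_2,O_3$, with framings $a_1,a_2,a_3$. Let $\mu_i$ be a $0$-framed meridian of $O_i$. A small circle around the $i$th band lifts to two parallel copies of $\mu_i$, and tying a knot $J$ into this band changes the cover to $Y(\mu_i;J\#J^r)$; see~\cite{AK}. We write $\gamma=\mu_1$.

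Let $q\geq 3$ be a power of $3$, and put
\[P_q=P(3q,-3q,-q),\qquad Y_q=\Sigma_2(P_q).\]
The surgery diagram gives
\[H_1(Y_q)=\langle \mu_1,\mu_3\mid 3q\mu_3=0,\ 3q\mu_1+q\mu_3=0\rangle\cong\Z/q\Z\oplus\Z/9q\Z.\]
The subgroup $M=\langle\mu_3\rangle$ has order $3q$. Its elements of order three are $\pm e$, where $e=q\mu_3=-3q\mu_1$.

Cutting the third band turns $P_q$ into a two-component unlink. So $P_q$ is slice, and it stays slice when any knot is tied into the third band. The circle around that band bounds a disk in the complement of the unlink, so $\mu_3$ lies in the kernel associated to the slice disk. This kernel has order $3q$ and therefore equals $M$. Consequently
\begin{equation}\label{eq:M}
M=M^\perp,\qquad\text{and}\qquad d(Y_q,z)=\sigma(P_q,\chi_z)=0\quad\text{for all } z\in M.
\end{equation}

We also use the stevedore knot $P'=P(5,-1,-1)$, which is slice. Blowing down $O_2$ and $O_3$ shows that $\Sigma_2(P')=S^3_{9/2}(U)$, with $\gamma$ a meridian of $U$. We again write $\pm e$ for the elements of order three in $H_1(\Sigma_2(P'))\cong\Z/9\Z$.
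\end{example}

The knots $P_q$ are useful because a knot inserted along $\gamma$ affects the correction terms at $\pm e$, but does not lower the one at $0$ unless its genus is large.

\begin{lemma}\label{lem:block}
Let $B\subset Z$ be a null-homologous knot, where $|H_1(Z)|$ is odd, and let $t\in H_1(Z)$.
\begin{enumerate}
\item If $B$ has genus at most one, then $d(Y_q(\gamma;B),(\pm e,t))\leq d(Z_1(B),t)$.
\item If $B$ has genus at most $q$, then $d(Y_q(\gamma;B),(0,t))\geq d(Z,t)$.
\item If $Z=S^3$, then $d(Y_q(\gamma;B),\pm e)\leq -2V_0(B)$ and $d(Y_q(\gamma;B),0)\geq-2V_q(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:HF}(2) and (3), it is enough to prove that for every $B$,
\begin{align}
d(Y_q(\gamma;B),(\pm e,t))&\leq d(Z_{3q}(B),[t,0])-\tfrac{3q-1}{4},\label{eq:upper}\\
d(Y_q(\gamma;B),(0,t))&\geq d(Z_{2q}(B),[t,q])+\tfrac14.\label{eq:lower}
\end{align}

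Rolfsen twists on $O_2$ and $O_3$ change the coefficients of $O_0$, $O_2$, $O_3$ to $2$, $\frac{3q}{3q-1}$, $\frac{q}{q-1}$. Expand the last two into chains of $2$-framed unknots. The diagram now consists of a chain $v_1,\dots,v_{4q-1}$ of $2$-framed unknots with $v_{3q}=O_0$, together with the $3q$-framed curve $v=O_1$. These moves do not affect $\gamma$. Sum $B$ into $v$ and attach 2-handles to $Z\times I$, obtaining a cobordism $X$ from $Z$ to $Y_q(\gamma;B)$.

Let $\epsilon_1,\dots,\epsilon_{4q}$ be an orthonormal basis of $\Z^{4q}$. With suitable orientations, the assignment
\[v_i\mapsto\epsilon_i-\epsilon_{i+1},\qquad v\mapsto\epsilon_1+\dots+\epsilon_{3q}\]
embeds the intersection form of $X$ in $\Z^{4q}$ with finite index. So $X$ is positive definite. Extend $\s_t$ over $X$ so that $c_1$ is given on $H_2(X)$ by pairing with the characteristic vector $\pm(\epsilon_1+\dots+\epsilon_{4q})$. Then $c_1^2=4q$, and $c_1$ vanishes on each $v_i$ and takes the value $\pm3q$ on $v$. Since $3q\mu_1=-e$, the two signs yield the two Spin$^c$ structures $(\pm e,t)$ on $Y_q(\gamma;B)$.

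Attach the handle along $v$ first. It is the trace of $3q$-surgery on $B$, it contributes $3q$ to $c_1^2$, and the induced Spin$^c$ structure on $Z_{3q}(B)$ is $[t,0]$. The remaining handles form a positive definite cobordism with $b_2=4q-1$ and $c_1^2=q$. Now Proposition~\ref{prop:HF}(1) gives~\eqref{eq:upper}.

For~\eqref{eq:lower}, return to the original diagram. Slide $O_1$ and $O_2$ over $O_3$ to free them from $O_0$, and cancel $O_0$ with $O_3$. This presents $Y_q(\gamma;B)$ as surgery on a two-component link in $Z$, with first component $B$ and linking matrix
\[\begin{pmatrix}2q&-q\\-q&-4q\end{pmatrix}.\]
The matrix is even, so $\s_t$ extends over the two handles with $c_1$ vanishing on second homology. This extension restricts to $[t,q]$ on $Z_{2q}(B)$ and to $(0,t)$ on $Y_q(\gamma;B)$. The determinant is negative, so the second handle is a negative definite cobordism between these two manifolds, with $b_2=1$ and $c_1^2=0$. Proposition~\ref{prop:HF}(1) gives~\eqref{eq:lower}.
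\end{proof}

\begin{example}\label{ex:blocks}
Fix $q$ as above, and choose $\ell$ so that
\begin{equation}\label{eq:ell}
4\ell>|\sigma(P_q,\chi)|+|\sigma(P',\chi')|\quad\text{for all characters $\chi$ and $\chi'$}.
\end{equation}
Let $E$ be the connected sum of $\ell$ copies of $T_{2,3q}\#-(\#^{(3q-1)/2}D)$. Then $E$ has type zero. So by Lemma~\ref{lem:splice}, tying $E$ into a band changes no correction term of the branched cover. On the other hand, the signatures of $D$ vanish, and therefore
\begin{equation}\label{eq:sigE}
\sigma_E(j/3q)=\ell\,\sigma_{T_{2,3q}}(j/3q)\leq-2\ell\quad\text{for } 0<j<3q.
\end{equation}
We define three genus one knots.
\begin{itemize}
\item $R$ is $P_q$ with $E$ tied into the third band.
\item $Q$ is $R$ with $\#^qD$ tied into the first band.
\item $Q'$ is $P'$ with $D\#D$ tied into the first band.
\end{itemize}
The knot $R$ is slice, and $Q$ and $Q'$ are topologically slice. In each branched cover, $\gamma$ still denotes a lift of a small circle around the first band.
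\end{example}

\begin{lemma}\label{lem:head}
Let $A$ be $Q$ or $Q'$. Put $u_*=e$ if $A=Q$, and $u_*=0$ if $A=Q'$. Then
\begin{enumerate}
\item $\tau(A)=1$;
\item $d_A(\pm e)<d_A(0)$;
\item $d(\Sigma_2(A)(\gamma;J),u_*)<d_A(u_*)$ for every knot $J$ of type one.
\end{enumerate}
\end{lemma}

\begin{proof}
Tying a knot $J$ into the first band of $P(a,-1,-1)$ gives $[\alpha,U_{-1}]$, where $\alpha$ is $J$ with framing $(a-1)/2$. So $\tau(Q')=1$ by Proposition~\ref{prop:bracket}, as $2<2\tau(D\#D)$. For $Q$, removing $E$ does not increase $\tau$, by Lemma~\ref{lem:splice}. Changing positive crossings does not increase $\tau$ either~\cite{OStau}, and such changes lead to $P(3q,-1,-1)$ with $\#^qD$ in the first band. This knot has $\tau=1$ because $(3q-1)/2<2q$. Since $Q$ has genus one, (1) follows.

Let $A=Q$. We may ignore $E$ when computing correction terms. The branched cover is then $Y_q(\gamma;J_0)$, where $J_0$ has type $2q$. By~\eqref{eq:V} we have $V_0(J_0)=q$ and $V_q(J_0)=(q+1)/2$. Lemma~\ref{lem:block}(3) gives $d_Q(0)\geq-(q+1)$ and $d_Q(\pm e)\leq-2q$, which proves (2). Lemma~\ref{lem:splice} and~\eqref{eq:M} show that in fact $d_Q(\pm e)=-2q$. In (3) the knot $J_0$ is replaced by $J_0\#J$, which has type $2q+1$ and hence $V_0=q+1$. So the correction term at $e$ is at most $-2q-2$.

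Let $A=Q'$. The branched cover is $S^3_{9/2}(J_0)$, where $J_0$ has type four. In the labeling of Proposition~\ref{prop:HF}(3), the spin structure is $i=5$, and $\pm e$ correspond to $i=2,8$. The correction terms of $S^3_{9/2}(U)$ vanish at these three labels, because $P'$ is slice. Therefore
\[d_{Q'}(0)=-2V_2(J_0)=-2,\qquad d_{Q'}(\pm e)=-2V_1(J_0)=-4.\]
In (3) the knot $J_0\#J$ has type five, and the correction term at $0$ is $-2V_2(J_0\#J)=-4$.
\end{proof}

We can now build the knots of Theorem~\ref{thm:main}.

\begin{example}\label{ex:main}
For $n=1$, take $q=3$ and set $K_1=Q$ and $K_1'=Q'$. Let $n\geq2$, and let $A$ be $Q$ or $Q'$. The parameter $q$ will be chosen at the end of the example.

Let $F_1,\dots,F_{n-1}$ be copies of the genus one surface for $R$, and let $F_n$ be the one for $A$. Choose a short segment $\rho_j$ of the first band of $F_j$. The complement of a small ball around $\rho_j$ is a ball $\cB_j$ which contains the rest of $F_j$. Divide $S^3$ into $n$ chambers by parallel spheres $\Theta_2,\dots,\Theta_n$, and put $\cB_j\cup\rho_j$ in the $j$th chamber. Join a side of $\rho_{j-1}$ to a side of $\rho_j$ by a strip that crosses $\Theta_j$ once. This gives a genus $n$ Seifert surface $F$ for $(\#^{n-1}R)\#A$. Let $\Delta_j$ be a small disk outside the balls which meets $F$ in a single arc across $\rho_j$, close to one end of $\rho_j$. Put $\eta_j=\partial\Delta_j$.

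We define surfaces $S_j$ and curves $\omega_j=\partial S_j$ in the complement of $F$ and the balls, starting from $\omega_1=\eta_1$. Suppose that $\omega_{j-1}$ has been defined. Push a finger of $\omega_{j-1}$ and a finger of $\eta_j$ to $\Theta_j$ from opposite sides, along arcs that miss $F$, the balls, the disks $\Delta_i$, and the earlier surfaces. Thicken the two curves to narrow untwisted annuli, normal to the surfaces that they already bound. Plumb these annuli along a square in $\Theta_j$ to get a punctured torus $S_j$. Finally let $\omega=\omega_n$, so that
\[\omega=[\cdots[[\eta_1,\eta_2],\eta_3],\dots,\eta_n].\]

For any $j$, we can compress $S_j$ along $\Delta_j$, then compress $S_{j+1}$ along the resulting disk, and so on. (If $j=1$ we begin by compressing $S_2$ along $\Delta_1$.) This proves the following Brunnian property.
\begin{equation}\label{eq:brunnian}
\parbox{0.85\textwidth}{For each $j$, the curve $\omega$ bounds an embedded disk which misses the balls $\cB_i$ and misses the surface obtained by cutting $F$ along $F\cap\Delta_j$.}
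\end{equation}
In particular $\omega$ is unknotted. Define $K=(\partial F)(\omega;D)$. We call this knot $K_n$ if $A=Q$, and $K_n'$ if $A=Q'$.

It remains to choose $q$. Let $\gamma_j$ be the framed knot $\gamma$ in $\Sigma_2(\partial F_j)$. It is isotopic to the preimage of an arc across $\rho_j$. Hence the part of $\Sigma_2(K)$ over $\cB_j$ is the exterior of $\gamma_j$, and the lifts of $\eta_j$ are parallel to its longitude. Let $X$ be the part of $\Sigma_2(K)$ over the complement of the balls. Before the satellite operation, $X$ is the connected sum of tubular neighborhoods of the $\gamma_j$, and the operation does not change its homology. So the meridian of each $\gamma_j$ bounds a surface in $X$. The manifold $X$ and these boundary curves do not depend on what is inside the balls; in particular they do not depend on $q$. We fix such surfaces, and take $q\geq3$ to be a power of $3$ that is at least as large as all their genera.
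\end{example}

\begin{proposition}\label{prop:basic}
The knots $K_n$ and $K_n'$ are topologically slice, have Seifert genus at most $n$, and satisfy $g_4=\tau=1$. The knot $K_n'$ becomes slice after one crossing change.
\end{proposition}

\begin{proof}
Let $K$ be $K_n$ or $K_n'$, and let $K_0$ be the slice knot $\#^nR$ or $(\#^{n-1}R)\#P'$ respectively. Then $K$ is obtained from $K_0$ by satellite operations with topologically slice companions, along curves that miss a genus $n$ Seifert surface. So $K$ is topologically slice and $g_3(K)\leq n$.

Cut the first band of $F_n$. By~\eqref{eq:brunnian} this undoes the satellite operation along $\omega$, and it also unties the copies of $D$ in that band. Thus $K$ and $K_0$ become the same link after one band move each, and $g_4(K)\leq1$. Lemmas~\ref{lem:splice} and~\ref{lem:head} give $\tau(K)\geq\tau((\#^{n-1}R)\#A)=1$. Since $\tau\leq g_4$ by~\cite{OStau}, both invariants equal one.

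For $K_n'$, change the crossing in the third band of $F_n$. It then cancels the crossing in the second band, and the first band is left with two free ends. Retracting these ends has the same effect on the knot as deleting $F\cap\cB_n$. By~\eqref{eq:brunnian}, the result is the slice knot $\#^{n-1}R$.
\end{proof}

For $K=K_n$ or $K_n'$, the inclusions of the exteriors of the $\gamma_j$ identify $H_1(\Sigma_2(K))$ with $H_1(Y_q)^{n-1}\oplus H_1(\Sigma_2(A))$. We write its elements as $(s,u)$, with $s=(s_1,\dots,s_{n-1})$. The homology of each auxiliary manifold in the next proof is identified with a direct sum in the same way.

\begin{proposition}\label{prop:d}
Let $n\geq2$ and let $K$ be $K_n$ or $K_n'$.
\begin{enumerate}
\item If $s\in\{0,\pm e\}^{n-1}$, then $d_K(s,u)\leq d_A(u)$ for all $u$. Equality holds if some $s_j$ is zero.
\item $d_K(e,\dots,e,u_*)<d_A(u_*)$.
\end{enumerate}
\end{proposition}

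\begin{proof}
As before we may remove $E$ from each copy of $R$, so that $\Sigma_2(\partial F)=(\#^{n-1}Y_q)\#\Sigma_2(A)$. By~\eqref{eq:M}, the correction term of this manifold at $(s,u)$ is $d_A(u)$. We obtain $\Sigma_2(K)$ by inserting the exterior of $D$ along each of the two lifts of $\omega$. Since $V_0(-D)=0$, Lemma~\ref{lem:splice} shows that neither insertion raises a correction term. This is the inequality in (1).

Suppose that $s_j=0$. Delete $F\cap\cB_j$ from the Seifert surface of $K$, and let $Z$ be the branched cover of the boundary of what remains. By~\eqref{eq:brunnian} we have $Z=(\#^{n-2}Y_q)\#\Sigma_2(A)$. In passing from $\Sigma_2(K)$ to $Z$, the exterior of $\gamma_j$ is replaced by a solid torus whose meridian is the longitude of $\gamma_j$. Let $B\subset Z$ be the core of this solid torus. The meridian of $\gamma_j$ is a longitude of $B$, and it bounds a surface of genus at most $q$ in $X$. So $B$ is null-homologous of genus at most $q$, and $\Sigma_2(K)=Y_q(\gamma;B)$. Lemma~\ref{lem:block}(2) and~\eqref{eq:M} give $d_K(s,u)\geq d_A(u)$, which completes the proof of (1).

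For (2), let $\alpha_1,\dots,\alpha_n$ be framed knots in 3-manifolds with first homology of odd order. Form the connected sum of these manifolds, insert the exterior of $D$ along $[\cdots[\alpha_1,\alpha_2],\dots,\alpha_n]$, and call the result $S(\alpha_1,\dots,\alpha_n)$. It is a union of $n-1$ copies of the exterior of the Borromean rings with the exteriors of $D$ and the $\alpha_j$. The surfaces $S_j$ miss $F$, so they lift to $\Sigma_2(\partial F)$, and the spheres $\Theta_j$ lift to connected sum spheres. Hence a lift of $\omega$ is $[\cdots[\gamma_1,\gamma_2],\dots,\gamma_n]$. Undoing the insertion along the other lift, we get from Lemma~\ref{lem:splice} that
\[d_K(e,\dots,e,u_*)\leq d\big(S(\gamma_1,\dots,\gamma_n),(e,\dots,e,u_*)\big).\]

The longitude of each component of the Borromean rings bounds a punctured torus in the link exterior. It follows that if we fix all entries but the $j$th, and $\alpha_j$ lies in $Y$, then
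\[S(\alpha_1,\dots,\alpha_n)=Y(\alpha_j;B_j).\]
Here $B_j$ is a null-homologous knot of genus at most one in $S(\alpha_1,\dots,U_0,\dots,\alpha_n)$, and it does not depend on $\alpha_j$. Taking $\alpha_j=U_{-1}$ gives $+1$-surgery on $B_j$. So Lemma~\ref{lem:block}(1) says that replacing $\gamma_j$ by $U_{-1}$, and dropping the $j$th coordinate $e$, does not lower the correction term. Doing this for $j=1,\dots,n-1$ in turn gives
\begin{equation}\label{eq:reduced}
d_K(e,\dots,e,u_*)\leq d\big(S(U_{-1},\dots,U_{-1},\gamma_n),u_*\big).
\end{equation}

Define framed knots in $S^3$ by $w_1=U_{-1}$ and $w_j=[w_{j-1},U_{-1}]$. By Proposition~\ref{prop:bracket} and induction, the framing of each $w_j$ is less than $2\tau(w_j)$. The manifold in~\eqref{eq:reduced} is the exterior of the Borromean rings glued to the exteriors of $w_{n-1}$, $\gamma_n$, and $D$. By the cyclic symmetry of the Borromean rings, it equals $\Sigma_2(A)(\gamma;J)$ for $J=[D,w_{n-1}]$. This knot has type one by Proposition~\ref{prop:bracket}, so Lemma~\ref{lem:head}(3) completes the proof.
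\end{proof}

\begin{proposition}\label{prop:rigid}
Let $K$ be either a connected sum $K_{n_1}\#\cdots\#K_{n_m}$ or a single knot $K_n'$. Then every knot $J$ concordant to $K$ satisfies $r(H_1(\Sigma_2(J)))\geq r(H_1(\Sigma_2(K)))$.
\end{proposition}

\begin{proof}
The group $H_1(\Sigma_2(K))$ is a $3$-group. Let $N$ be the subgroup given by Lemma~\ref{lem:N}. It suffices to show that $N=0$.

The group $H_1(\Sigma_2(K))$ is an orthogonal sum of groups $H_1(Y_q)$, together with one copy of $\Z/9\Z$ if $K=K_n'$. The values of $q$ and $\ell$ may vary from one summand to another. Let $z\in N$. Write $y_1,y_2,\dots$ for its components in the groups $H_1(Y_q)$, and $y'$ for its component in $\Z/9\Z$. The signatures of $D$ vanish, so Proposition~\ref{prop:CG} gives
\[0=\sigma(K,\chi_z)=\sum_i\Big(\sigma(P_q,\chi_{y_i})+2\sigma_E\big(\lambda(y_i,\mu_3)\big)\Big)+\sigma(P',\chi_{y'}),\]
where the last term appears only for $K_n'$. If $y_i\in M$, the $i$th term of the sum is zero by~\eqref{eq:M}. If $y_i\notin M=M^\perp$, then $\lambda(y_i,\mu_3)$ is a nonzero multiple of $1/3q$ in $\Q/\Z$. By~\eqref{eq:ell} and~\eqref{eq:sigE}, the $i$th term is then less than $-|\sigma(P',\chi')|$ for every $\chi'$. We conclude that
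\begin{equation}\label{eq:inM}
\text{for every $z\in N$, all the components $y_i$ lie in $M$.}
\end{equation}

Suppose that $N\neq0$, and choose $z\in N$ of order three. By~\eqref{eq:inM}, all its components lie in $\{0,\pm e\}$. Write $K=K^1\#\cdots\#K^m$ for the given decomposition, with $m=1$ if $K=K_n'$. Correspondingly write $z=(z^1,\dots,z^m)$ and $z^i=(s^i,u^i)$, and let $A^i$ be the knot $Q$ or $Q'$ used in building $K^i$. For $k=1,2$, Proposition~\ref{prop:d}(1) and Lemma~\ref{lem:head}(2) give
\[d_{K^i}(kz^i)\leq d_{A^i}(ku^i)\leq d_{A^i}(0)=d_{K^i}(0),\]
and the second inequality is strict unless $u^i=0$. (If $K^i=A^i$, then $s^i$ is empty and the first inequality is an equality.) Lemma~\ref{lem:N}(2) with $x=0$ says that the sums over $i$ of the two ends agree. Therefore
\begin{equation}\label{eq:each}
u^i=0\quad\text{and}\quad d_{K^i}(kz^i)=d_{K^i}(0)\qquad\text{for all $i$ and for $k=1,2$}.
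\end{equation}

Since $z\neq 0$, we may reorder the summands so that $s^1_j\neq0$ for some $j$. Let $x$ be $(e,\dots,e,u_*)$ on $K^1$ and zero on the other summands. By~\eqref{eq:inM} and~\eqref{eq:M} we have $x\in N^\perp$; here we use that $u_*=0$ for $K_n'$. Choose $k\in\{1,2\}$ with $e+ks^1_j=0$. Proposition~\ref{prop:d} and~\eqref{eq:each} now give
\[d_K(x+kz)=d_{A^1}(u_*)+\sum_{i\geq2}d_{K^i}(0)>d_K(x).\]
This contradicts Lemma~\ref{lem:N}(2), so $N=0$.
\end{proof}

For convenience we repeat the main theorem before completing its proof.

\begin{mainagain}
For each $n\geq 1$ there is a topologically slice knot $K_n$ with $g_4(K_n)=1$ and $g_3(K_n)=n$ such that $\gc(\#^m K_n)=mn$ for all $m\geq 1$. There is also a topologically slice knot $K_n'$ with $\gc(K_n')=g_3(K_n')=n$ which becomes smoothly slice after a single crossing change.
\end{mainagain}

\begin{proof}
Take the knots of Example~\ref{ex:main}. By Example~\ref{ex:pretzel},
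\[r(H_1(\Sigma_2(\#^mK_n)))=2mn\qquad\text{and}\qquad r(H_1(\Sigma_2(K_n')))=2n-1.\]
Propositions~\ref{prop:rank} and~\ref{prop:rigid} then give $\gc(\#^mK_n)\geq mn$ and $\gc(K_n')\geq n$. Both $K_n$ and $K_n'$ have Seifert genus at most $n$, so~\eqref{eq:obvious} shows that all these bounds are equalities. The remaining claims are in Proposition~\ref{prop:basic}.
\end{proof}

\begin{remark}
Owens--Strle~\cite{OwSt} gave knots with slicing number one that are not concordant to any knot with unknotting number one. The unknotting number of $J$ is at least $r(H_1(\Sigma_2(J)))$ by~\cite{Wendt}. So every knot concordant to $K_n'$ has unknotting number at least $2n-1$, although $K_n'$ has slicing number one and is topologically slice.
\end{remark}

\section{Proof of Theorem~\ref{thm:range}}\label{sec:range}

The conditions are necessary by~\eqref{eq:obvious} and because slice knots have $\gc=0$. For the converse, let $L$ be the unknot if $a=0$, and otherwise set
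\[L=\begin{cases}(\#^bK_1)\#(\#^{a-b}D)&\text{if } b\leq a,\\ K_{b-a+1}\#(\#^{a-1}K_1)&\text{if } b>a.\end{cases}\]
Then $L$ is a connected sum of $a$ topologically slice knots, each with $g_4=\tau=1$. Hence $g_4(L)=a$. Additivity of the Seifert genus gives $g_3(L)=\max\{a,b\}$.

Since $\gz$ is subadditive and $\gz(D)=0$, we have $\gz(L)\leq b$. Suppose that $J$ is concordant to $L$. Adding copies of $-D$ to $J$ does not change $H_1(\Sigma_2(J))$, and it produces a knot concordant to the sum of those summands of $L$ that have the form $K_n$. Proposition~\ref{prop:rigid} then gives $r(H_1(\Sigma_2(J)))\geq2b$. By Proposition~\ref{prop:rank} we get $\gc(L)=b$, and~\eqref{eq:obvious} gives $g_c(L)=\max\{a,b\}$.

Finally, let $K$ be the connected sum of $L$ with $k-\max\{a,b\}$ copies of the genus one slice knot $P_3$. Then $K$ is concordant to $L$ and has Seifert genus $k$, so it has all the required properties. \qed

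\begin{remark}
Each copy of $P_3$ raises $r(H_1(\Sigma_2))$ by two, so the knot $K$ above has $\gz(K)=b+k-\max\{a,b\}$. Letting $k$ vary, we see that every triple $(a,b,h)$ with $a\geq1$ and $0\leq b\leq h$ also occurs as $(g_4,\gc,\gz)$ for a topologically slice knot.
\end{remark}

\end{document}
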